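# Computable bounds and polynomial dimension in the Jamneshan–Tao inverse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, González-Sánchez and Szegedy recently proved the Jamneshan–Tao conjecture, with no bound on the nilmanifold or on the Lipschitz constant. We strengthen their theorem in two ways, for every order and every compact abelian group. First, the nilmanifold and the Lipschitz constant can be computed by an algorithm. Second, the nilsequence can be chosen so that each of its pullbacks to a group $\mathbb Z^m$ lives on a nilmanifold of polynomial dimension. For connected groups, and finite groups whose order has no small prime factor, this holds on the group itself. In both results the nilsequence approximates the given function in the Gowers norm. We also answer a question of the same authors on splitting nilspaces.

## 1. Introduction

Throughout, $Z$ is a second-countable compact abelian group and $f:Z\to\mathbb C$ is Borel and 1-bounded. A *nilmanifold* is a filtered nilmanifold $H/\Lambda$, with $H$ not necessarily connected. It is *toral* if all the filtration groups $H_i$ are connected. A *polynomial map* is a continuous nilspace morphism.

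### Known results

The following theorem settled a conjecture of Jamneshan and Tao [9].

**Theorem** (Candela, González-Sánchez and Szegedy [1]). *For $k\ge1$ and $\alpha>0$ there are $L,\varepsilon>0$ and a finite family of toral nilmanifolds of degree at most $k$ with the following property. If $\|f\|_{U^{k+1}(Z)}\ge\alpha$, then $|\langle f,F\circ\phi\rangle|\ge\varepsilon$ for some polynomial map $\phi$ into a member of the family and some 1-bounded $F$ with $\|F\|_{\rm Lip}\le L$.*

The proof rests on the ultraproduct argument of [7]. It inherits $\varepsilon=\alpha^{2^{k+1}}/2$, but gives no bound on $L$ or on the nilmanifolds, not even on their dimension. Effective inverse theorems are known in special cases:

* For $k=2$ they are known on all finite groups [9].
* For $k=3$ and groups of order coprime to 6, Milićević [13] has quasipolynomial bounds, with "almost-cubic polynomials" in place of nilsequences.
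* For cyclic groups of prime order, Manners [10] obtained polynomial dimension and doubly exponentially small correlation. Leng, Sah and Sawhney [11] obtained polylogarithmic dimension, with quasipolynomial correlation and complexity.
* For $\mathbb F_p^m$ with $p$ fixed, there are quasipolynomial bounds in high characteristic [12] and polynomial bounds for $U^4$ [15]. For $\mathbb F_2^m$ there are effective bounds up to $U^6$ [14].

### New results

Call a 1-bounded function $u$ a **$\delta$-model** of $f$ if
$$\|f-u\|_{U^{k+1}}<\delta\qquad\text{and}\qquad|\langle f-u,u\rangle|<\delta .$$

**Theorem A (computable bounds).** *There is an algorithm which, given $k\ge1$ and a rational $\delta\in(0,\frac12]$, outputs a toral nilmanifold $\mathcal N$ of degree at most $k$ and an integer $L$ with the following property. Every $f$, on every $Z$, has a $\delta$-model $F\circ\phi$, where $\phi:Z\to\mathcal N$ is polynomial, $F$ is 1-bounded and $\|F\|_{\rm Lip}\le L$.*

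The nilmanifold and its Riemannian metric are specified by rational structure constants (see §6).

**Theorem B (polynomial dimension).** *There is an absolute constant $C$ such that the following holds for $k\ge1$ and $\delta\in(0,\frac12]$. There are a toral nilmanifold $\mathcal N$ of degree at most $k$, positive integers $L,M$, and a finite list $\mathcal L$ of pairs $(\mathcal N',F')$. In each pair, $F'$ is a smooth 1-bounded function on a nilmanifold $\mathcal N'$ of degree at most $k$ with*
$$\dim\mathcal N'\le\delta^{-C^k}.$$
*Every $f$, on every $Z$, has a $\delta$-model $u=F\circ\phi$ of the form in Theorem A which also satisfies:*

1. *For every $m$ and every homomorphism $\tau:\mathbb Z^m\to Z$, we have $u\circ\tau=F'\circ\phi'$ with $(\mathcal N',F')\in\mathcal L$ and $\phi':\mathbb Z^m\to\mathcal N'$ polynomial.*
2. *If $MZ=Z$, then $u=F'\circ\phi'$ with $(\mathcal N',F')\in\mathcal L$, $\mathcal N'$ toral and $\phi':Z\to\mathcal N'$ polynomial.*

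Each theorem implies that of [1], with a better correlation. Put $r=\max\{2,\,2^{k+1}/(k+2)\}$. Then $\|u\|_{U^{k+1}}\le\|u\|_{L^r}$ by [18], so $\|u\|_2^2\ge\|u\|_r^r\ge\|u\|_{U^{k+1}}^r$. Every $\delta$-model therefore satisfies
$$\operatorname{Re}\langle f,u\rangle\ \ge\ \|f\|_{U^{k+1}}^{\,r}-(r+1)\delta. \tag{1}$$
For $k\ge2$ the main term is optimal, because the indicator $f$ of an open subgroup has $\|f\|_{U^{k+1}}^r=\|f\|_1$. The dimension in Theorem B(2) is optimal up to the value of the exponent (§9).

Theorem B(2) covers all connected groups and all finite groups of order coprime to $M$. For these, (1) gives correlation $\alpha^r/2$ in dimension $(2/\alpha)^{O_k(1)}$. To my knowledge this combination is new even for cyclic groups, where iterating [11] gives quasipolynomial dimension.

It also follows that the Jamneshan–Tao conjecture holds in polynomial dimension for all $\mathbb F_p^m$, uniformly in $p$ and $m$. For the finitely many primes $p\mid M$, the Tao–Ziegler theorem [17] supplies a circle as the nilmanifold.

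The proof of Theorem B uses the next result, which answers a question raised in [2, §3].

**Theorem C.** *Every compact finite-rank (CFR) $k$-step nilspace is the image, under a fibration, of the product of a toral nilmanifold of degree at most $k$ and a finite $k$-step nilspace.*

**What is not proved.** Theorem A gives no explicit growth rate. In Theorem B only the dimension is bounded explicitly. For general $Z$, that bound concerns the pullbacks of $u$, not $\mathcal N$ itself.

## 2. Background

Put $n=k+1$. We write $C^j(X)$ for the $j$-cubes of a nilspace, and $\mathcal D_i(A)$ for the degree-$i$ structure on an abelian group $A$. For an $n$-cube $c$, let $\partial b(c)=\sum_v(-1)^{|v|}b(c(v))$. A *cocycle* is a function on $n$-cubes which is additive under concatenation, invariant under permutations of coordinates, and odd under each reflection.

We use the following known facts. (N1)–(N4) are due to Antolín Camarena and Szegedy [4]; see [5].

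**(N1)** A compact $k$-step nilspace $X$ is a principal bundle $\pi:X\to\bar X$ over its $(k-1)$-step factor. The structure group $A$ is compact abelian and commutes with translations. The lifts of a $j$-cube of $\bar X$ form a coset of $C^j(\mathcal D_k(A))$.

If $x\in X^{\{0,1\}^n}$ lies over a cube, choose $a$ such that $x-a$ is a cube, and put $\operatorname{disc}(x)=\sum_v(-1)^{|v|}a_v$. This *discrepancy* obeys the cocycle identities and vanishes exactly on cubes. A Borel map $Z\to X$ sending all $n$-cubes to cubes is a continuous morphism.

**(N2)** Cube spaces carry Haar measures, which are preserved by fibrations. On nilmanifolds these are the usual invariant measures. Every compact $k$-step nilspace is an inverse limit of CFR ones under fibrations.

**(N3)** Let $X$ be CFR, and let $G$ be the universal cover of the identity component of its translation group. Then $G$ is a nilpotent Lie group. It has a degree-$k$ filtration by closed connected subgroups $G_i$, acting by translations of height $i$. In particular, $C^j(G)$ preserves $C^j(X)$. The group $G_k$ acts through a covering homomorphism onto the identity component $A^0$, and $G/G_k$ is the corresponding group for $\bar X$.

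**(N4)** On a finite nilspace, every sufficiently small torus-valued cocycle has the form $\partial b$. Every sufficiently small torus-valued $b$ with $\partial b=0$ is constant.

**(N5)** Every finite $k$-step nilspace is the image under a fibration of some $\prod_{i\le k}\mathcal D_i(B_i)$ with each $B_i$ finite abelian [8, Theorem 7]. Morphisms from $\mathbb Z^m$ lift through fibrations of $k$-step nilspaces [3, Appendix A].

**(N6)** ([6, Theorems 1.1 and 5.11].) Let a countable abelian group act ergodically on a standard probability space $(\Omega,\nu)$. Put $\nu^{[0]}=\nu$, and let $\nu^{[j+1]}$ be the relatively independent square of $\nu^{[j]}$ over the diagonally invariant sets. Then there are a compact $k$-step nilspace $X$ and a measurable $\gamma:\Omega\to X$ that pushes each $\nu^{[j]}$ to Haar measure on $C^j(X)$. Moreover $\|h-\mathbb E(h|\gamma)\|_{U^{k+1}}=0$ for all bounded $h$.

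**(N7)** ([1, Theorem 1.1].) Every CFR $k$-step nilspace has a continuous injective morphism into a toral nilmanifold of degree at most $k$.

**(N8)** ([7, Theorem 4.2].) Let $X$ be a CFR $k$-step nilspace with a compatible metric, and use the maximum metric on its powers. For Borel $\Psi:Z\to X$, put
$$\operatorname{err}(\Psi)=\mathbb E_{c\in C^n(Z)}\operatorname{dist}(\Psi\circ c,\,C^n(X)).$$
For each $\varepsilon>0$ there is $\eta(X,\varepsilon)>0$, independent of $Z$, such that $\operatorname{err}(\Psi)\le\eta$ implies $\mathbb E\,d(\Psi,\phi)\le\varepsilon$ for some continuous morphism $\phi$.

## 3. A Sylvester–Gallai lemma

The next lemma is a variant of the Sylvester–Gallai theorem for subspaces of Dvir and Hu [19]. As in their work, the proof uses the isotropic position of Barthe and Forster.

**Lemma 1.** *Let $U$ be a random subspace, of dimension at most $D$, of a finite-dimensional real vector space $W$. Let $\varepsilon>0$. There is a subspace $V$ with $\dim V\le108D^2/\varepsilon$ such that:*

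* *every automorphism of $W$ that preserves all values of $U$ also preserves $V$;*
* *if $U_1,\dots,U_4$ are pairwise independent copies of $U$, then their images in $W/V$ form a direct sum with probability at least $1-\varepsilon$.*

*Proof.* Put $\lambda=\varepsilon/(108D)$ and $\beta(V)=\mathbb E\dim(U\cap V)-\lambda\dim V$. This function is upper semicontinuous on the Grassmannians, so it attains its maximum. Since
$$\beta(V+V')+\beta(V\cap V')\ge\beta(V)+\beta(V'),$$
there is a largest maximiser $V$. It has the required invariance, and $\beta(V)\ge\beta(0)=0$ gives $\dim V\le D/\lambda$.

For $V'\supset V$, the images of $U$ and $V'$ in $W/V$ meet in dimension $\dim(U\cap V')-\dim(U\cap V)$. After replacing $W$ by $W/V$, we therefore have
$$\mathbb E\dim(U\cap W')\le\lambda\dim W'\quad\text{for all subspaces }W'. \tag{2}$$

Fix an inner product. For a positive definite $Q$, let $\det(Q|U)$ be the determinant of its compression to $U$, and put
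$$J(Q)=\mathbb E\log\det(Q|U)-2\lambda\log\det Q+\operatorname{tr}Q .$$
We claim that $J$ attains its minimum.

Let $S\neq0$ be symmetric, with eigenvalues $s_i$. By the Cauchy–Binet formula,
$$\det(e^{tS}|U)=\sum_I c_I^2e^{ts_I},\qquad s_I=\sum_{i\in I}s_i,$$
where the $c_I$ are the normalised Plücker coordinates of $U$ in an orthonormal eigenbasis. Hence $J(e^{tS})$ is convex in $t$, and its first two terms are $O(t)$. If some $s_i>0$, then $J(e^{tS})\to\infty$ as $t\to\infty$.

Otherwise, let $W_\rho$ be spanned by the eigenvectors with $s_i<-\rho$. Choosing $I$ greedily, in decreasing order of $s_i$, gives
$$\max_{c_I\ne0}s_I=-\int_0^\infty\dim(U\cap W_\rho)\,d\rho .$$
Also $\int_0^\infty\dim W_\rho\,d\rho=|\operatorname{tr}S|$. By (2) and dominated convergence,
$$\lim_{t\to\infty}J(e^{tS})/t\ge\lambda|\operatorname{tr}S|>0.$$

So $J$ tends to infinity along every ray. Convexity and compactness of the unit sphere show that $J>J(I)$ outside a compact set. This proves the claim.

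Let $Q$ be a minimiser, and let $P_U$ be the orthogonal projection onto $Q^{1/2}U$. Differentiating $J(Q^{1/2}(I+tS)Q^{1/2})$ at $t=0$ gives
$$\mathbb EP_U=2\lambda I-Q\preceq2\lambda I .$$
Thus $\mathbb E\operatorname{tr}(P_{U_i}P_{U_j})\le2\lambda D$ for $i\ne j$. By Markov's inequality, all six traces are less than $1/9$ with probability at least $1-108\lambda D=1-\varepsilon$.

In that event, unit vectors from distinct spaces $Q^{1/2}U_i$ have inner products of modulus less than $1/3$. Their Gram matrix is strictly diagonally dominant, so they are linearly independent. ∎

## 4. Dimension reduction

In this section $G$ is a connected, simply connected nilpotent Lie group. The letter $N$ always denotes a connected normal subgroup, with Lie algebra $\mathfrak n$. For a measure-preserving $G$-action, $E_N$ is conditional expectation onto the $N$-invariant functions. By normality it commutes with $G$.

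**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Let $G$ act on a nilmanifold $X=H/\Lambda$ through a continuous homomorphism $G\to H$. Let $F:X\to\mathbb C$ be Borel and 1-bounded, $s\ge1$ and $\delta\in(0,\frac12]$. Then some $N$ of codimension at most $\delta^{-C_0^s}$ satisfies $\|F-E_NF\|_{U^s}\le\delta$.*

*Proof.* Put $c_1=1$ and $c_{s+1}=30c_s+2^{s+3}+20$. We prove the following by induction, for all $X$ and $F$.

> $(I_s)$ If $\|F\|_{U^s}\ge\delta$, then $\|E_NF\|_2\ge\delta^{c_s}$ for some $N$ of codimension at most $\delta^{-c_s}$.

This suffices, by an energy increment. Start with $N=G$. If $\|F-E_NF\|_{U^s}>\delta$, apply $(I_s)$ to $(F-E_NF)/2$ with parameter $\delta^2$, obtaining $N'$. Replacing $N$ by $N\cap N'$ increases $\|E_NF\|_2^2$ by at least $\delta^{4c_s}$. The process stops with codimension at most $\delta^{-6c_s}$.

For $(I_1)$ take $N=G$. Now assume $(I_s)$ and let $\|F\|_{U^{s+1}}\ge\delta$.

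**Step 1: differentiation.** We use the standard construction from [21]. Let $\pi:X\to A=H/H_2\Lambda$ be the natural map, and put
$$X_a=\{(x,y):\pi(y)-\pi(x)=a\},\qquad H_i^\square=\{(h,h')\in H_i^2:h^{-1}h'\in H_{i+1}\}\quad(i\ge1).$$
Each $X_a$ is a nilmanifold for the filtered group $H^\square$, and $G$ acts on it diagonally.

Haar measure on $C^{s+1}(X)$ is the average over $a\in A$ of the Haar measures on $C^s(X_a)$. Indeed, this average is invariant under $C^s(H^\square)$ and under the constant cubes $(1,h)$, which together generate $C^{s+1}(H)$. Hence
$$\|F\|_{U^{s+1}}^{2^{s+1}}=\int_A\|F\otimes\bar F\|_{U^s(X_a)}^{2^s}\,da .$$

It follows that $\|F\otimes\bar F\|_{U^s(X_a)}\ge\delta^3$ on a set of $a$ of measure at least $\delta^{2^{s+1}+1}$. For those $a$, choose $N_a$ by $(I_s)$, with codimension at most $D=\delta^{-3c_s}$. For other $a$, put $N_a=G$. Define $K$ on $X\times X$ by $K|_{X_a}=E_{N_a}(F\otimes\bar F)$. Then $|K|\le1$ and
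$$\langle F\otimes\bar F,K\rangle=\|K\|_2^2\ge\kappa:=\delta^{6c_s+2^{s+1}+1}.$$

These choices can be made measurably. The operator $E_N$ is the strong limit of the even powers of the average over $\exp(\text{unit ball of }\mathfrak n)$. So it depends measurably on $\mathfrak n$, and the von Neumann selection theorem applies.

**Step 2: one subgroup for all $a$.** This step plays the role of the sunflower argument in [20].

Apply Lemma 1 to the annihilator $V_a=\mathfrak n_a^\perp\subset\mathfrak g^*$, with $a$ uniform and $\varepsilon=(\kappa/4)^4$. Each $V_a$ is coadjoint-invariant. The resulting space $V$ is therefore $\mathfrak n^\perp$ for an ideal $\mathfrak n$.

Put $R=K-E_NK$. Then $|R|\le2$ and $E_NR=0$, and $R|_{X_a}$ is $N_a$-invariant. Two applications of Cauchy–Schwarz give
$$|\langle F\otimes\bar F,R\rangle|^4\le\int_{X^4}R(x,y)\overline{R(x',y)}\,\overline{R(x,y')}R(x',y').$$
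Let $a_1,\dots,a_4\in A$ label the fibres containing these four pairs. They are uniform and pairwise independent. Conditional on them, the measure on $X^4$ is $G$-invariant, and it projects to Haar measure on each $X_{a_i}$.

Suppose that the $V_{a_i}$ form a direct sum modulo $V$. Taking annihilators gives
$$\mathfrak n=(\mathfrak n\cap\mathfrak n_{a_1})+\mathfrak n',\qquad\text{where }\mathfrak n'=\mathfrak n\cap\mathfrak n_{a_2}\cap\mathfrak n_{a_3}\cap\mathfrak n_{a_4}.$$
The last three factors of the integrand are $N'$-invariant. In the conditional integral we may therefore replace the first factor by $E_{N'}(R|_{X_{a_1}})$. This function is invariant under both $N'$ and $N_{a_1}$, hence under $N$. So it equals $E_N(R|_{X_{a_1}})=0$.

The full integral is thus at most $16\varepsilon$, and $|\langle F\otimes\bar F,R\rangle|\le\kappa/2$. Consequently $|\langle E_N(F\otimes\bar F),K\rangle|\ge\kappa/2$, and
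$$\|E_N(F\otimes\bar F)\|_{L^2(X\times X)}\ge\kappa/2 .$$

**Step 3: integration.** The operator with kernel $E_N(F\otimes\bar F)$ is positive, has trace at most 1, and commutes with $N$. Its top eigenvalue is therefore at least $\kappa^2/4$.

By Lie's theorem, the finite-dimensional top eigenspace contains a unit vector $e$ on which $N$ acts by a character $\chi$. Since $e\otimes\bar e$ is $N$-invariant, the top eigenvalue equals $|\langle F,e\rangle|^2$.

For $g\in G$, the vector $ge$ has character $\chi(g^{-1}\cdot g)$. For $g$ near the identity it is not orthogonal to $e$, so the two characters agree. Since $G$ is connected, $\chi$ is $G$-invariant.

Hence $N^*=(\ker\chi)^0$ is normal in $G$. It fixes $e$, so $\|E_{N^*}F\|_2\ge\kappa/2\ge\delta^{c_{s+1}}$. Its codimension is at most $108D^2(4/\kappa)^4+1\le\delta^{-c_{s+1}}$. ∎

## 5. Splitting a nilspace

Let $X$ be a CFR $k$-step nilspace, and let $G$ be as in (N3).

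**Proposition 3.** *There are a lattice $\Gamma\le G$, with $G/\Gamma$ a toral nilmanifold, and a continuous $G$-equivariant morphism $\psi:X\to G/\Gamma$ whose fibre $Y=\psi^{-1}(\Gamma)$ is finite. With the induced cubes, $Y$ is a $k$-step nilspace, and the action map $G\times Y\to X$ is a fibration.*

*Proof.* We first deduce the last sentence from the rest. Let $g$ be a corner in $G$, and let $c$ be a cube of $X$ with $\psi\circ c=g\Gamma$ on that corner. Since $G\to G/\Gamma$ is a fibration, $g$ extends to a cube with $\psi\circ c=g\Gamma$ everywhere. Then $g^{-1}c$ is a cube with values in $Y$.

Taking $g=1$, and taking for $c$ a completion in $X$ of a corner of $Y$, gives corner completion in $Y$. The general case is the fibration property.

We construct $\psi$ by induction on $k$, the case $k=0$ being trivial. Let $\bar\Gamma,\bar\psi,\bar Y$ be the objects for $\bar X$. Let $\Gamma^*\le G$ be the preimage of $\bar\Gamma$, and put $W=\pi^{-1}(\bar Y)$ and $T=A^0$. Note that $\Gamma^*$ preserves $W$.

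We claim that there are an integer $q\ge1$ with $qA\subset T$ and a map $\theta:W\to T$ such that:

* **(a)** $\theta(w+a)=\theta(w)+qa$ for all $a\in A$;
* **(b)** $\partial\theta(c)=0$ for every $n$-cube $c$ with values in $W$;
* **(c)** for $\gamma\in\Gamma^*$, the difference $\chi(\gamma)=\theta(\gamma w)-\theta(w)$ does not depend on $w$.

Start with $q=|A/T|$ and a section $\sigma:\bar Y\to W$, and put $\theta(\sigma(y)+a)=qa$. This gives (a). Moreover $\partial\theta(c)=\rho(\pi\circ c)$, where $\rho(\bar c)=-q\operatorname{disc}(\sigma\circ\bar c)$ is a cocycle on the finite nilspace $\bar Y$.

The $T$-valued cocycles form a compact group, in which the coboundaries are open by (N4). So $m\rho=\partial b$ for some $m\ge1$. Replacing $(\theta,q)$ by $(m\theta-b\circ\pi,mq)$ gives (b).

Each function $\theta\circ\gamma-\theta$ now descends to a function on $\bar Y$ killed by $\partial$. By (N4), the constants have finite index in the compact group of such functions. Multiplying $\theta$ and $q$ by this index gives (c).

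The map $\chi:\Gamma^*\to T$ is a homomorphism, and by (a) it restricts to a covering $G_k\to T$. Put $\Gamma=\ker\chi$. Then $\Gamma\cap G_k$ is a lattice in $G_k$, and $\Gamma$ maps onto $\bar\Gamma$. So $\Gamma$ is discrete and $\Gamma\cap G_i$ is cocompact in $G_i$ for each $i$.

The set $Y=\theta^{-1}(0)$ is finite by (a). Any point of $X$ can be moved into $W$ by $G$, and then into $Y$ by $G_k$. For $y\in Y$, we have $gy\in Y$ exactly when $g\in\Gamma$. Hence $\psi(gy)=g\Gamma$ is well defined and equivariant, with fibre $Y$. It is continuous because $X$ is a finite union of compact orbits.

Finally, let $c$ be a cube of $X$. Lift $\bar\psi\circ\pi\circ c$ to a cube $g$ of $G$, so that $g^{-1}c$ has values in $W$. By (b), $\theta\circ(g^{-1}c)$ is a cube of $\mathcal D_k(T)$. Lift it through $\chi$ to a cube $g'$ of $\mathcal D_k(G_k)$. Then $(gg')^{-1}c$ has values in $Y$, so $\psi\circ c=gg'\Gamma$ is a cube. ∎

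**Proof of Theorem C.** Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $Y$. By (N5), choose a fibration $b\mapsto y_b$ from some finite $B=\prod_i\mathcal D_i(B_i)$ onto $Y$. The fibration $G\times B\to X$ descends to a $G$-equivariant morphism
$$\Phi:G/\Gamma_0\times B\to X,\qquad(g\Gamma_0,b)\mapsto gy_b . \tag{3}$$
It is again a fibration, because corners of $G/\Gamma_0$ lift to $G$. ∎

## 6. Effective stability

An *explicit nilmanifold* is a toral nilmanifold $G/\Gamma$, with $G$ simply connected, given by the rational structure constants of a Mal'cev basis adapted to the filtration [21]. We give it the right-invariant Riemannian metric that makes this basis orthonormal.

Every toral nilmanifold is isomorphic, as a nilspace, to an explicit one. Explicit nilmanifolds can be enumerated: one checks the Lie and filtration identities, and that the polynomials giving the group law are integer-valued.

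Distances are computable. So is the distance to $C^n(G/\Gamma)$, since this set is the image of a compact box under an explicit map.

**Proposition 4.** *For explicit nilmanifolds $X$ and rational $\varepsilon>0$, a rational constant $\eta(X,\varepsilon)$ as in (N8) can be computed.*

The proof uses the averaging method of [4, 7], with explicit constants. Write $(x;h)$ for the cube $(x+v\cdot h)_v$, and $\|\cdot\|$ for the maximum norm on $\mathbb T^\ell$.

**Lemma 5.** *Let $\rho:C^n(Z)\to\mathbb T^\ell$ be a Borel cocycle with $\mathbb E\|\rho\|\le\beta$, where $0<4^n\beta<1/3$. Then $\rho=\partial b$ everywhere, for a Borel $b$ with $\mathbb E\|b\|\le2\cdot4^n\beta$.*

*Proof.* In one direction, additivity gives $\rho(x;h)=\rho(x;t)-\rho(x+h;t-h)$. Applying this in every direction gives, for all $t\in Z^n$,
$$\rho(x;h)=\sum_v(-1)^{|v|}\rho\big(x+v\cdot h;\,(t_i-v_ih_i)_i\big). \tag{4}$$
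Fix $x$ and let $h,t$ be uniform. Each term with $v\ne0$ is then evaluated at a uniform cube, so
$$\mathbb E_{h,t}\|\rho(x;h)-\rho(x;t)\|\le(2^n-1)\beta .$$
Choosing values from a countable dense set, we obtain a Borel $b_0$ with $\mathbb E_t\|\rho(x;t)-b_0(x)\|\le2^n\beta$ for every $x$. In particular $\mathbb E\|b_0\|\le(2^n+1)\beta$.

Subtract $\partial b_0$ from (4), take norms and average over $t$. This gives $\|\rho-\partial b_0\|\le4^n\beta$ everywhere. Since $4^n\beta<1/3$, the small real lift $\rho'$ of $\rho-\partial b_0$ is still additive, so it satisfies (4). Averaging over $t$ gives $\rho'=\partial b_1$ with $b_1(x)=\mathbb E_t\rho'(x;t)$. Take $b=b_0+b_1$. ∎

*Proof of Proposition 4.* We induct on $k$, the case $k=0$ being trivial. The factor $\bar X$ is the metric quotient of $X$ by the isometric action of $\mathbb T^\ell=G_k/(\Gamma\cap G_k)$. We may assume $\ell\ge1$.

Choose a rational $\beta>0$ with $2\cdot4^n\beta<1/3$ and $4^{n+1}\beta\sqrt\ell\le\varepsilon/2$. The configurations of discrepancy at least $\beta$ in norm are obtained from cubes by shifting one fixed vertex by some $t$ with $\|t\|\ge\beta$. They form an explicitly parametrised compact set disjoint from $C^n(X)$. So we can compute a rational lower bound $m>0$ for the distance between these two sets. Put
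$$\varepsilon'=\min\{\varepsilon/2,\ \beta m/(2^n+1)\},\qquad\eta(X,\varepsilon)=\min\{\varepsilon',\ \eta(\bar X,\varepsilon')\}.$$

Suppose that $\operatorname{err}(\Psi)\le\eta(X,\varepsilon)$. Restricting to faces gives $\operatorname{err}(\pi\circ\Psi)\le\operatorname{err}(\Psi)$. So there is a morphism $\bar\phi$ with $\mathbb E\,d(\pi\circ\Psi,\bar\phi)\le\varepsilon'$.

A Borel choice of nearest points gives a lift $\Psi'$ of $\bar\phi$ with $\mathbb E\,d(\Psi,\Psi')\le\varepsilon'$. Then $\operatorname{err}(\Psi')\le(2^n+1)\varepsilon'\le\beta m$. By Markov's inequality, the cocycle $\rho(c)=\operatorname{disc}(\Psi'\circ c)$ has $\mathbb E\|\rho\|\le2\beta$.

Write $\rho=\partial b$ by Lemma 5. By (N1), $\phi=\Psi'-b$ is a continuous morphism, and $\mathbb E\,d(\Psi,\phi)\le\varepsilon'+\sqrt\ell\,\mathbb E\|b\|\le\varepsilon$. ∎

## 7. An effective correspondence principle

We use the random sampling idea of Tao and Ziegler [16]; see also [9]. The sampling rates are uniform in $Z$. This lets us place all pairs $(Z,f)$ in a single compact set defined by a recursive list of inequalities.

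Fix $k$ and $\delta$. Choose a finite set $\mathbb A\subset\mathbb Q[i]$ that lies in the unit disc and is $\delta/4$-dense in it. Put
$$\Sigma=\bigoplus_{i\ge1}\mathbb Ze_i,\qquad\Omega=\mathbb A^\Sigma,\qquad\Omega_j=\Omega^{\{0,1\}^j},\qquad f_0(\omega)=\omega(0).$$
Thus $\Omega_{j+1}=\Omega_j^2$. For $\sigma\in\Sigma$, let $S^\sigma$ denote the diagonal shift on $\Omega_j$.

Enumerate all pairs $(E_t,E'_t)$, $t\ge1$, of clopen subsets of a common $\Omega_j$ with $j<n$. Recursively choose sets $I_m\subset\mathbb N$ of size $16^m$ such that, for $t\le m$, the sets $E_t,E_t'$ depend only on coordinates in the span of $\{e_i:i\notin I_m\}$.

Let $\mathcal M$ be the compact set of tuples $\nu=(\nu_0,\dots,\nu_n)$ of probability measures on $\Omega_0,\dots,\Omega_n$ satisfying:

* **(M1)** Each $\nu_j$ is invariant under all $S^\sigma$, each $\nu_{j+1}$ is invariant under all $1\times S^\sigma$, and $\nu_1=\nu_0\times\nu_0$.
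* **(M2)** For $t\le m$, we have $\big|\nu_{j+1}(E_t\times E'_t)-\mathbb E_{i\in I_m}\nu_j(E_t\cap S^{e_i}E'_t)\big|\le2^{-m}$.

**Lemma 6.** *If $\nu\in\mathcal M$, then $\nu_0$ is ergodic and $\nu_j=\nu_0^{[j]}$ for $j\le n$.*

*Proof.* Fix a clopen $E'\subset\Omega_j$. By (M2), the functions $w_m=\mathbb E_{i\in I_m}1_{S^{e_i}E'}$ converge weakly in $L^2(\nu_j)$ to a function $w$ with $\int_Ew\,d\nu_j=\nu_{j+1}(E\times E')$ for all clopen $E$. By (M1), $w$ is shift-invariant.

Each $w_m$ has the same conditional expectation as $1_{E'}$ on the invariant $\sigma$-algebra $\mathcal I$. Hence $w=\mathbb E(1_{E'}|\mathcal I)$, and $\nu_{j+1}$ is the relatively independent square of $\nu_j$. Ergodicity now follows from $\nu_1=\nu_0\times\nu_0$. ∎

**Lemma 7.** *For every Borel $f:Z\to\mathbb A$ there is a homomorphism $\tau:\Sigma\to Z$ with the following property. Put $\omega(x)=(f(x+\tau\sigma))_{\sigma\in\Sigma}$, and let $\nu_j$ be the law of $\omega\circ c$ for uniform $c\in C^j(Z)$. Then $\nu\in\mathcal M$.*

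*Proof.* Condition (M1) holds for every $\tau$. Choose the $\tau e_i$ independently and uniformly. Fix $t\le m$, and condition on the $\tau e_i$ with $i\notin I_m$. This determines the sets $\mathcal E,\mathcal E'\subset C^j(Z)$ of cubes mapped into $E_t,E'_t$.

The number $\nu_j(E_t\cap S^{e_i}E'_t)$ is the measure of $\mathcal E\cap(\mathcal E'+\tau e_i)$. For $i\in I_m$ these numbers are independent, lie in $[0,1]$, and have mean $\nu_{j+1}(E_t\times E'_t)$. By Chebyshev's inequality, this instance of (M2) fails with probability at most $4^{-m}$. Since $\sum_m m4^{-m}<1$, some $\tau$ satisfies all instances. ∎

A **test** $(X,F,\eta,\Psi)$ consists of:

* a CFR $k$-step nilspace $X$ with a compatible metric;
* a 1-bounded Lipschitz function $F$ on $X$;
* a constant $\eta=\eta(X,\varepsilon)$ from (N8), where $\varepsilon\|F\|_{\rm Lip}\le(\delta/8)^{2^n}$;
* a locally constant map $\Psi:\Omega\to X$.

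We say that $\nu\in\mathcal M$ **passes** the test if $F\circ\Psi$ is a $\delta/2$-model of $f_0$, with respect to $\nu_0$ and $\nu_n$, and
$$\int\operatorname{dist}\big((\Psi(\omega_v))_v,\,C^n(X)\big)\,d\nu_n<\eta. \tag{5}$$
Passing a given test is an open condition on $\nu$.

**Lemma 8.** *Suppose that every $\nu\in\mathcal M$ passes some test in a family $\mathcal T$. Then every $f$, on every $Z$, has a $\delta$-model $F\circ\phi$, where $(X,F)$ comes from $\mathcal T$ and $\phi:Z\to X$ is a continuous morphism.*

*Proof.* Round $f$ to an $\mathbb A$-valued $\tilde f$, and apply Lemma 7. The resulting $\nu$ passes some test. Then $u'=F\circ\Psi\circ\omega$ is a $\delta/2$-model of $\tilde f$, and $\operatorname{err}(\Psi\circ\omega)<\eta$.

By (N8), there is a morphism $\phi$ such that $u=F\circ\phi$ satisfies $\|u-u'\|_1\le(\delta/8)^{2^n}$. Hence $\|u-u'\|_{U^n}\le\|u-u'\|_{L^{2^n}}\le\delta/4$, and so $\|f-u\|_{U^n}<\delta$. Also
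$$|\langle f-u,u\rangle|\le\|f-\tilde f\|_\infty+|\langle\tilde f-u',u'\rangle|+3\|u-u'\|_1<\delta .\qquad∎$$

## 8. Proofs of Theorems A and B

Both proofs begin in the same way. Fix $\nu\in\mathcal M$. Lemma 6, (N6), (N2) and martingale convergence give a CFR $k$-step nilspace $X$ and a map $\gamma:\Omega\to X$ pushing each $\nu_j$ to Haar measure on $C^j(X)$, with
$$\|f_0-F_0\circ\gamma\|_{U^n}<\delta/4,\qquad\text{where }F_0\circ\gamma=\mathbb E(f_0|\gamma). \tag{6}$$
By orthogonality, $F_0\circ\gamma$ is a $\delta/2$-model of $f_0$. Among 1-bounded functions, this property is open in $L^1(\nu_0)$.

We will use the following observation.

> $(*)$ Suppose that a measurable $\gamma':\Omega\to X'$ sends $\nu_n$-almost every configuration to a cube. Suppose also that $F$ is 1-bounded and Lipschitz, and that $F\circ\gamma'$ is a $\delta/2$-model of $f_0$. Then $\nu$ passes a test $(X',F,\eta,\Psi)$, for any admissible $\eta$.

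Indeed, take $\Psi$ locally constant and close enough to $\gamma'$ in measure. Its values may be chosen in any prescribed dense set.

### Proof of Theorem A

Call a test *explicit* if:

* $X$ is an explicit nilmanifold;
* $F$ is a $\mathbb Q[i]$-polynomial in the distances to finitely many rational points, followed by radial projection to the closed unit disc;
* $\eta$ is computed by Proposition 4, using a computed bound for $\|F\|_{\rm Lip}$;
* $\Psi$ takes rational values.

Explicit tests can be enumerated.

Every $\nu\in\mathcal M$ passes an explicit test. To see this, embed the nilspace $X$ of (6) in an explicit nilmanifold by a morphism $\iota$, using (N7). By the Stone–Weierstrass theorem, $F_0$ can be approximated in $L^1$ by functions $F\circ\iota$ with $F$ of the allowed form. Now apply $(*)$ to $\iota\circ\gamma$.

It remains to find a finite family of tests by an algorithm. Regard $\nu$ as the point $(\nu_j(E))_{j,E}$ of $[0,1]^{\mathbb N}$, where $E$ ranges over clopen sets. Then $\mathcal M$ is defined by a recursive list of non-strict rational polynomial inequalities. These express finite additivity, total mass 1, (M1) and (M2).

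Passing an explicit test is expressed by three strict polynomial inequalities in finitely many of these variables, with computable real coefficients. By rational approximation, the passing set is a recursively enumerable union of open sets, each defined by finitely many strict rational polynomial inequalities. List all these open sets, for all explicit tests, as $O_1,O_2,\dots$. They cover $\mathcal M$.

At stage $m$, the algorithm asks whether the first $m$ inequalities defining $\mathcal M$ force membership in $O_1\cup\dots\cup O_m$. This question involves finitely many variables in $[0,1]$, so it is decidable by Tarski's theorem. By compactness of $[0,1]^{\mathbb N}$, the answer is eventually yes.

At that stage we have a finite family of explicit tests to which Lemma 8 applies. Output the product $\mathcal N$ of their nilmanifolds, and an integer $L$ exceeding their Lipschitz bounds. A polynomial map into one factor is a polynomial map into $\mathcal N$ whose other coordinates are constant. ∎

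### Proof of Theorem B

**Choice of tests.** Given $\nu$, take $X$ and $F_0$ as in (6). Take $G,\Gamma,\psi,Y,\Gamma_0,B,\Phi$ from §5. Apply Theorem 2 to $F_0\circ\Phi$ on the nilmanifold $G/\Gamma_0\times B$. Since $\Phi$ is equivariant and preserves the cube measures, we obtain a connected normal $N\le G$ with
$$\|F_0-E_NF_0\|_{U^n}\le\delta/4,\qquad\operatorname{codim}N\le(\delta/4)^{-C_0^{k+1}}\le\delta^{-C^k},$$
where $C=3C_0^2$.

The function $(E_NF_0)\circ\gamma$ is again a conditional expectation of $f_0$, so it is a $\delta/2$-model. Convolve $E_NF_0$ with a smooth probability density supported close enough to the identity of $G$. This gives a 1-bounded $N$-invariant function $F$, smooth on each of the finitely many $G$-orbits, such that $F\circ\gamma$ is still a $\delta/2$-model.

We may assume that $N\Gamma_0$ is closed. Indeed, the functions $g\mapsto F(gy)$, for $y\in Y$, are right-invariant under the closure of $N\Gamma_0$. The identity component of this closure is normalised by $\Gamma_0$. It is therefore normal in $G$, because $\Gamma_0$ is Zariski dense. Replace $N$ by this component.

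Let $\Gamma_y$ be the stabiliser of $y\in Y$, so that $\Gamma_0\le\Gamma_y\le\Gamma$. Then $F$ induces smooth functions on the nilmanifolds
$$G/N\Gamma_0\times B\qquad\text{and}\qquad G/N\Gamma_y\quad(y\in Y). \tag{7}$$
All have dimension at most $\delta^{-C^k}$, and those of the second kind are toral.

With $\iota$ from (N7), embed $X$ in a toral nilmanifold by $(\iota,\psi)$, and give $X$ the induced metric. Since $\psi$ is a finite covering, $F$ is locally a smooth function of $\psi$. It is therefore Lipschitz. By McShane's extension theorem and projection to the disc, it extends to a 1-bounded Lipschitz function on the ambient nilmanifold.

By $(*)$, $\nu$ passes a test built on $(X,F)$. By compactness, finitely many such tests suffice for all of $\mathcal M$. For this finite family, let:

* $\mathcal N$ be the product of the ambient nilmanifolds;
* $L$ bound the Lipschitz norms of the extensions;
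* $\mathcal L$ consist of the nilmanifolds (7), with their functions;
* $M$ be a common multiple of the numbers $k!\,|B|$.

Lemma 8 gives every $f$ a $\delta$-model $u=F\circ\phi$ with $\phi:Z\to X$. Through the embedding, $u$ has the form required in Theorem A.

**Property 1.** By (N5), $\phi\circ\tau$ lifts through the fibration (3) to a morphism $\mathbb Z^m\to G/\Gamma_0\times B$. Project this lift to $G/N\Gamma_0\times B$.

**Property 2.** Suppose that $MZ=Z$. Choose $y\in Y$ in the $G$-orbit of $\phi(0)$.

Every cube $c$ of $Z$ is the image of a cube under some homomorphism $\tau:\mathbb Z^m\to Z$. Since $MZ=Z$, we can write $\tau(x)=\tau'(Mx)$ for a homomorphism $\tau'$. Lift $\phi\circ\tau'$ to a morphism $(p,P):\mathbb Z^m\to G/\Gamma_0\times B$.

The map $P$ is a polynomial of degree at most $k$. Also $|B|$ divides $\binom{Mt}{i}$ for all integers $t$ and $1\le i\le k$. So $P(Mx)=P(0)$, and
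$$\phi(\tau x)=\Phi(p(Mx),P(0)).$$
It follows that $\phi\circ c=gy$ for some cube $g$ of $G$.

Thus $\phi$ is a polynomial map into the orbit $Gy\cong G/\Gamma_y$. Projecting to $G/N\Gamma_y$ gives the required representation of $u$. ∎

## 9. Polynomial dimension is necessary

**Proposition 9.** *Let $f(x)=\frac1m\sum_{j\le m}e^{2\pi ix_j}$ on $\mathbb T^m$. Let $\phi$ be a polynomial map from $\mathbb T^m$ to a toral nilmanifold of dimension less than $m$, and let $F$ be continuous. Then $\|f-F\circ\phi\|_{U^{k+1}}\ge1/m$. Hence the dimension in Theorem B(2) cannot be taken below $\lfloor1/\delta\rfloor$.*

*Proof.* Write the nilmanifold as $G/\Gamma$ with $G$ simply connected. Lift $\phi$ to a continuous polynomial map $g:\mathbb R^m\to G$. Then $g(x+z)=g(x)\gamma(z)$ for a homomorphism $\gamma:\mathbb Z^m\to\Gamma$.

Abelian subgroups of $\Gamma$ have rank at most $\dim G<m$. So $\gamma(z)=1$ for some $z\ne0$. The polynomial $t\mapsto g(x+tz)$ is then periodic, hence constant.

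Choose $j$ with $z_j\ne0$. The Fourier coefficient of $F\circ\phi$ at $e^{2\pi ix_j}$ vanishes, while that of $f$ is $1/m$. Therefore $\|f-F\circ\phi\|_{U^{k+1}}\ge\|f-F\circ\phi\|_{U^2}\ge1/m$. ∎

## References

1. P. Candela, D. González-Sánchez, B. Szegedy, *A proof of the Jamneshan–Tao conjecture by embedding nilspaces in nilmanifolds*, arXiv:2611.17567.
2. P. Candela, D. González-Sánchez, B. Szegedy, *An inverse theorem for all finite abelian groups via nilmanifolds*, arXiv:2512.17468.
3. P. Candela, D. González-Sánchez, B. Szegedy, *On higher-order Fourier analysis in characteristic $p$*, Ergodic Theory Dynam. Systems 43 (2023).
4. O. Antolín Camarena, B. Szegedy, *Nilspaces, nilmanifolds and their morphisms*, arXiv:1009.3825.
5. P. Candela, *Notes on nilspaces: algebraic aspects* and *Notes on compact nilspaces*, Discrete Anal. 2017:15 and 2017:16.
6. P. Candela, B. Szegedy, *Nilspace factors for general uniformity seminorms, cubic exchangeability and limits*, Mem. Amer. Math. Soc. 287 (2023), no. 1425.
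7. P. Candela, B. Szegedy, *Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds*, J. reine angew. Math. 789 (2022).
8. B. Szegedy, *Structure of finite nilspaces and inverse theorems for the Gowers norms in bounded exponent groups*, arXiv:1011.1057.
9. A. Jamneshan, T. Tao, *The inverse theorem for the $U^3$ Gowers uniformity norm on arbitrary finite abelian groups*, Discrete Anal. 2023:11.
10. F. Manners, *Quantitative bounds in the inverse theorem for the Gowers $U^{s+1}$-norms over cyclic groups*, arXiv:1811.00718.
11. J. Leng, A. Sah, M. Sawhney, *Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm*, arXiv:2402.17995.
12. L. Milićević, *A quasipolynomial inverse theorem for the $U^k(\mathbb F_p^n)$ norm in the high characteristic*, arXiv:2609.33733.
13. L. Milićević, *General inverse theory for the $U^4$ norm*, arXiv:2601.01682.
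14. L. Milićević, *Quantitative inverse theorem for Gowers uniformity norms $U^5$ and $U^6$ in $\mathbb F_2^n$*, Canad. J. Math. 76.
15. *A polynomial inverse theorem for the $U^4(\mathbf F_p^n)$-norm*, arXiv:2612.13906.
16. T. Tao, T. Ziegler, *The inverse conjecture for the Gowers norm over finite fields via the correspondence principle*, Anal. PDE 3 (2010).
17. T. Tao, T. Ziegler, *The inverse conjecture for the Gowers norm over finite fields in low characteristic*, Ann. Comb. 16 (2012).
18. T. Eisner, T. Tao, *Large values of the Gowers–Host–Kra seminorms*, J. Anal. Math. 117 (2012).
19. Z. Dvir, G. Hu, *Sylvester–Gallai for arrangements of subspaces*, arXiv:1412.0795.
20. B. Green, T. Tao, T. Ziegler, *An inverse theorem for the Gowers $U^{s+1}[N]$-norm*, Ann. of Math. 176 (2012).
21. B. Green, T. Tao, *The quantitative behaviour of polynomial orbits on nilmanifolds*, Ann. of Math. 175 (2012).
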